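\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A pointwise ergodic theorem for nonlinear operators with values in a nonpositively curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Two kinds of ergodic theorems are available in nonpositive curvature. Those of the first
kind deal with cocycles of 1-Lipschitz maps: the theorem of A.~Karlsson and G.~Margulis
\cite{KM} describes their orbits when these escape at linear speed. Those of the second
kind deal with functions: T.~Austin \cite{austin} and A.~Navas \cite{navas} showed that the
barycenters of an $L^2$ (resp.\ $L^1$) function along the orbits of an amenable group
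converge almost everywhere (see \cite{AGS} for another way of averaging). In the theorems
of Austin and Navas the dynamics does not act on the values of the function, and this is
why they can be deduced from the scalar ergodic theorem.

The classical theory goes much further. By the theorem of N.~Dunford and J.~T.~Schwartz
\cite{DS}, extended to functions with values in reflexive spaces by R.~V.~Chacon
\cite{chacon}, pointwise convergence holds for {\em every} linear operator that contracts
the $L^1$ and $L^{\infty}$ norms. The aim of this work is to prove a theorem of this
generality for {\em nonlinear} operators acting on maps into a CAT(0)-space, and to
determine the exponent of integrability that it requires. The result treats functions and
cocycles simultaneously. To our knowledge, it is new even when the space is the real line.

One first has to decide how to average. For a nonlinear operator $T$, the barycenter of
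$\varphi, T\varphi, \ldots, T^{n-1}\varphi$ will not do. For 1-Lipschitz maps of a Hilbert
space having a fixed point, these barycenters converge weakly \cite{baillon}, but not always
strongly \cite{GL}. For order preserving operators on real functions that contract the
$L^1$ and $L^{\infty}$ distances, which were studied by U.~Krengel and M.~Lin \cite{KrL},
they may fail to converge almost everywhere \cite{krengel-ex}. R.~Wittmann \cite{W1} proposed to use
instead a recursion satisfied by the classical averages, and obtained in this way a pointwise
theorem for a class of order preserving operators on real functions. We will also use a
recursion, but no order will be at our disposal.

Let $(X,d)$ be a complete separable CAT(0)-space. For $x,y$ in $X$ and
$\lambda \in [0,1]$, we write $\lambda x \oplus (1-\lambda) y$ for the point of the geodesic
$[x,y]$ at distance $(1-\lambda)\,d(x,y)$ from $x$. Let $(\Omega,\PP)$ be a probability space.
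For measurable maps $f,g \colon \Omega \to X$ and $1 \leq p \leq \infty$, we set
$$d_p(f,g) := \big\| d(f,g) \big\|_{L^p(\PP)} \in [0,\infty].$$
The maps at finite $d_p$-distance from a given reference map form, modulo equality almost
everywhere, a complete metric space $L^p(\PP,X)$. (The reference map is usually a constant,
but we allow it to be any measurable map.) An operator $T$ is {\em nonexpansive for $d_p$}
if $d_p(Tf,Tg) \leq d_p(f,g)$ for all $f,g$ in its domain.

Given a self-map $T$ of $L^p(\PP,X)$ that is nonexpansive for $d_p$, and
$\varphi \in L^p(\PP,X)$, we define the {\em Birkhoff averages} $B_n = B_n\varphi$ and the
{\em Abel averages} $A_n = A_n\varphi$ by $B_0 := \varphi$ and, for $n \geq 1$,
$$B_n = \frac{1}{n}\, \varphi \oplus \Big( 1-\frac{1}{n} \Big)\, T B_{n-1}, \qquad
A_n = \frac{1}{n}\, \varphi \oplus \Big( 1-\frac{1}{n} \Big)\, T A_n.$$
Here $\oplus$ is applied pointwise, and the second equation has a unique solution by the
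contraction principle. For a linear operator one recovers the usual expressions
$$B_n = \frac{1}{n} \sum_{j=0}^{n-1} T^j \varphi, \qquad
A_n = \frac{1}{n} \sum_{j \geq 0} \Big( 1-\frac{1}{n} \Big)^{j}\, T^j \varphi.$$
Finally, given $t>0$ and a sequence $(x_n)_{n \geq 1}$ in $X$, we let $N_t(x_n)$ be its
{\em number of $t$-jumps}: the supremum of the integers $r$ for which there are indices
$m_1 < n_1 \leq m_2 < n_2 \leq \cdots \leq m_r < n_r$ with $d(x_{m_i},x_{n_i}) > t$ for all
$i$. The sequence converges if and only if this number is finite for every $t>0$.

\vspace{0.4cm}

\noindent{\bf Main Theorem.} {\em Let $T \colon L^2(\PP,X) \to L^2(\PP,X)$ be any map that
is nonexpansive for both $d_2$ and $d_{\infty}$ and has a fixed point. Then for every
$\varphi \in L^2(\PP,X)$, the averages $B_n\varphi$ and $A_n\varphi$ converge almost
everywhere and in $L^2(\PP,X)$ to the fixed point $\varphi^*$ of $T$ that is nearest to
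$\varphi$. Moreover, there is an absolute constant $C$ such that for all $t>0$,}
\begin{equation}\label{jumps}
\int_{\Omega} N_t \big( B_n\varphi(\omega) \big) \, d\PP(\omega) +
\int_{\Omega} N_t \big( A_n\varphi(\omega) \big) \, d\PP(\omega)
\leq \frac{C}{t^2} \, d_2(\varphi,\varphi^*)^2.
\end{equation}

\vspace{0.2cm}

The existence of a fixed point is necessary, since an $L^2$-limit of the averages is
always fixed. It holds as soon as some orbit of $T$ is bounded \cite{kirk}. The convergence
in $L^2(\PP,X)$ is not new. This space is itself CAT(0), and the two recursions are those of
F.~Browder \cite{browder} and B.~Halpern \cite{halpern}. The convergence of $B_n$ is due to
Wittmann \cite{W2} in Hilbert spaces, and the CAT(0) versions are due to W.~A.~Kirk
\cite{kirk} for $A_n$ and S.~Saejung \cite{saejung} for $B_n$. The content of the theorem is
the convergence almost everywhere, together with (\ref{jumps}). Notice that neither
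positivity nor any condition in $L^1$ is assumed, so that even for linear operators the
hypothesis is weaker than that of Dunford and Schwartz.

A self-map of $L^1(\PP,X)$ that is nonexpansive for $d_1$ and $d_{\infty}$ is also
nonexpansive for $d_2$ (see Lemma \ref{interpolation}). In view of the linear theory and of
\cite{navas}, one would expect the theorem to extend to all integrable $\varphi$ for such
maps. It does not: in the nonlinear setting the exponent $2$ is optimal. Nevertheless, the
extension does hold for the operators that come from dynamics. Let us say that $T$ is
{\em dominated} if there is a positive linear operator $Q$ on real functions, contracting
the $L^1$ and $L^{\infty}$ norms, such that for all $f,g$ in $L^1(\PP,X)$,
$$d(Tf,Tg) \leq Q \big( d(f,g) \big) \quad \mbox{almost everywhere}.$$

\vspace{0.1cm}

\noindent{\bf $L^1$ Theorem.} {\em {\rm (i)} If $T \colon L^1(\PP,X) \to L^1(\PP,X)$ is
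dominated and has a fixed point, then for every $\varphi \in L^1(\PP,X)$, the averages
$B_n\varphi$ and $A_n\varphi$ converge almost everywhere and in $L^1(\PP,X)$ to the same
fixed point of $T$.

\noindent {\rm (ii)} There exist a probability space, a self-map $T$ of $L^1(\PP,\mathbb{R})$
that fixes $0$ and is nonexpansive for $d_1$ and $d_{\infty}$, and a function $\varphi$ lying
in $L^p(\PP,\mathbb{R})$ for all $p<2$, such that both $B_n\varphi$ and $A_n\varphi$ diverge
on a set of positive measure.}

\vspace{0.4cm}

Part (i) applies to every cocycle of 1-Lipschitz maps of $X$ having an integrable invariant
section, a situation in which the speed of escape of \cite{KM} is zero. It also applies to
the operators built from the barycenter maps of \cite{navas,sturm} over actions of finitely
generated groups, amenable or not; see \S \ref{L1}. On the other hand, we do not deal with
F\o lner averages, and our theorems are false for general Busemann spaces (see Remark
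\ref{hypotheses}). Thus they do not supersede the theorem of \cite{navas}. We do not know
what happens for uniformly convex spaces.

The proof of the Main Theorem uses no maximal ergodic lemma and no spectral theory. Its main
idea is to add {\em dry friction} to the equation defining $A_n$. Nonexpansiveness for
$d_{\infty}$ keeps the perturbed solutions uniformly close to the true ones, while
nonexpansiveness for $d_2$ bounds the work done against the friction, that is, the total
length of the perturbed path. This is the energy balance of rate-independent systems
\cite{MR}. Splitting a process into a uniformly small part and a part of integrable variation
is a known route to jump inequalities in the linear theory \cite{PX,MSZ}. The passage from
$A_n$ to $B_n$ follows the usual separation between long and short variations
\cite{gaposhkin,JKRW}, with a comparison inequality taking the place of the spectral theorem.


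\section{The averages in $L^2$}
\label{averages}

\hspace{0.5cm} Throughout this section, $T$ is a self-map of $L^2(\PP,X)$ that is
nonexpansive for $d_2$ and has a fixed point. We fix $\varphi \in L^2(\PP,X)$, and we let $D$
be its $d_2$-distance to the set of fixed points of $T$. For $\lambda \in [0,1]$, set
$$\Phi_{\lambda}(f) := \lambda \varphi \oplus (1-\lambda)\, Tf, \qquad
E_{\lambda}(f) := (1-\lambda) \, d_2(\varphi,Tf)^2.$$
Thus $A_n = \Phi_{1/n}(A_n)$ and $B_n = \Phi_{1/n}(B_{n-1})$. By the convexity of the distance
in $X$ (see \cite{BH} for this and the other basic facts on CAT(0)-spaces), we have pointwise
\begin{equation}\label{convex}
d \big( \Phi_{\lambda}(f), \Phi_{\lambda}(g) \big) \leq (1-\lambda)\, d(Tf,Tg).
\end{equation}
Most of our estimates will come from the next lemma, which allows two different values of
the parameter.

\begin{lem}\label{basic}
{\em For all $f,g$ in $L^2(\PP,X)$ and all $\lambda,\mu$ in $[0,1]$,}
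\begin{equation}\label{star}
d_2 \big( \Phi_{\lambda}(f), \Phi_{\mu}(g) \big)^2 \leq
(1-\lambda)(1-\mu) \, d_2(f,g)^2 + (\lambda-\mu) \big( E_{\mu}(g) - E_{\lambda}(f) \big).
\end{equation}
\end{lem}

\begin{proof} For vectors $y,z$ of the Euclidean plane, $|(1-\lambda)y - (1-\mu)z|^2$ equals
$$(1-\lambda)(1-\mu)\,|y-z|^2 + (\lambda-\mu) \big( (1-\mu)|z|^2 - (1-\lambda)|y|^2 \big).$$
Apply this to a comparison triangle for $\varphi(\omega)$, $Tf(\omega)$, $Tg(\omega)$ whose
first vertex is the origin. Use the CAT(0) inequality, integrate over $\Omega$, and recall
that $d_2(Tf,Tg) \leq d_2(f,g)$. \end{proof}

Let us first apply this to the Abel averages. Set $e_n := E_{1/n}(A_n)$. For $m<n$, taking
$\lambda = 1/m$ and $\mu = 1/n$ in (\ref{star}) gives
\begin{equation}\label{abel}
(m+n-1) \, d_2(A_m,A_n)^2 \leq (n-m)\,(e_n - e_m).
\end{equation}
If $\zeta$ is a fixed point of $T$, then $\Phi_0(\zeta) = \zeta$, and taking $\lambda = 1/n$
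and $\mu = 0$ gives
\begin{equation}\label{abel-fixed}
d_2(A_n,\zeta)^2 + e_n \leq d_2(\varphi,\zeta)^2.
\end{equation}
Hence $0 = e_1 \leq e_2 \leq \cdots \leq D^2$, and by (\ref{abel}) the sequence $(A_n)$ converges
in $L^2(\PP,X)$ to some $\varphi^*$. Since $d_2(A_n,TA_n) = d_2(\varphi,TA_n)/n$ tends to zero,
$\varphi^*$ is fixed by $T$. It follows that $e_n$ tends to $d_2(\varphi,\varphi^*)^2$, so that
$d_2(\varphi,\varphi^*) = D$. By (\ref{abel-fixed}), no other fixed point is at distance $D$
from $\varphi$.

The next proposition reduces the study of $B_n$ to that of $A_n$.

\begin{prop}\label{square}
{\em There are an absolute constant $C_0$ and measurable functions $\rho_k \geq 0$, where
$k \geq 0$, with $\sum_k \int_{\Omega} \rho_k^2 \, d\PP \leq C_0 D^2$ and such that almost
everywhere the following holds:

\noindent {\rm (a)} $d(B_n,A_{2^k}) \leq \rho_k$ whenever $2^k \leq n \leq 2^{k+1}$;

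\noindent {\rm (b)} $\sum_{i} d(B_{m_i},B_{n_i})^2 \leq \rho_k^2$ whenever
$2^k \leq m_1 < n_1 \leq \cdots \leq m_r < n_r \leq 2^{k+1}$.}
\end{prop}

To prove it, we first compare the two averages at the powers of $2$, and then we control
$B_n$ between consecutive powers.

\begin{lem}\label{long}
{\em We have $\sum_{k \geq 0} d_2(B_{2^k},A_{2^k})^2 \leq D^2$.}
\end{lem}

\begin{proof} By (\ref{convex}), $n \, d_2(B_n,A_n) \leq (n-1)\, d_2(B_{n-1},A_n)$. Since
$B_1 = A_1 = \varphi$, the triangle inequality and an induction yield
\begin{equation}\label{tracking}
d_2(B_n,A_n) \leq \frac{1}{n} \sum_{j=1}^{n-1} j \, d_2(A_j,A_{j+1}).
\end{equation}
By (\ref{abel}), we have $2j \, d_2(A_j,A_{j+1})^2 \leq e_{j+1} - e_j$. The Cauchy--Schwarz
inequality then gives
$$d_2(B_n,A_n)^2 \leq \frac{1}{2n} \sum_{j=1}^{n-1} j \, (e_{j+1} - e_j).$$
Now sum over $n = 2^k$, using that $\sum_{2^k > j} 2^{-k} \leq 2/j$. \end{proof}

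\begin{lem}\label{short}
{\em The numbers $s_n := \sum_{j=1}^n E_{1/j}(B_{j-1})$ satisfy $0 \leq s_n \leq nD^2$, and
for all $n,h \geq 1$,}
\begin{equation}\label{superadditive}
n(n+h) \, d_2(B_n,B_{n+h})^2 \leq h \, (s_{n+h} - s_n - s_h).
\end{equation}
\end{lem}

\begin{proof} Write $b_j := E_{1/j}(B_{j-1})$. Inequality (\ref{star}) for $\lambda = 1/j$,
$\mu = 0$, $f = B_{j-1}$ and $g = \varphi^*$ reads
$$j \, d_2(B_j,\varphi^*)^2 \leq (j-1)\, d_2(B_{j-1},\varphi^*)^2 + D^2 - b_j.$$
For $\lambda = 1/j$, $\mu = 1/(j+h)$, $f = B_{j-1}$ and $g = B_{j+h-1}$, it reads
$$j(j+h) \, d_2(B_j,B_{j+h})^2 \leq
(j-1)(j+h-1) \, d_2(B_{j-1},B_{j+h-1})^2 + h\,(b_{j+h} - b_j).$$
The two claims follow by summing these inequalities over $j = 1,\ldots,n$. \end{proof}

\vspace{0.1cm}

\noindent{\em Proof of Proposition \ref{square}.} Set $\beta_k := 2^{-k} s_{2^k}$. By Lemma
\ref{short}, this is a nondecreasing sequence in $[0,D^2]$. For $0 \leq l \leq k$, cut
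$[2^k,2^{k+1}]$ into $2^l$ intervals of length $h = 2^{k-l}$, and let $W_{k,l} \geq 0$ be the
function on $\Omega$ defined by
$$W_{k,l}^2 := \sum_{i=0}^{2^l-1} d \big( B_{2^k + ih}, B_{2^k + (i+1)h} \big)^2.$$
Applying (\ref{superadditive}) to each term, we obtain a telescopic sum:
\begin{eqnarray*}
\int_{\Omega} W_{k,l}^2 \, d\PP
&\leq& \frac{h}{4^k} \big( s_{2^{k+1}} - s_{2^k} - 2^l s_h \big)\\
&=& 2^{-l} \big( 2\beta_{k+1} - \beta_k - \beta_{k-l} \big)
\ \leq \ 2^{1-l} \big( \beta_{k+1} - \beta_{k-l} \big).
\end{eqnarray*}
For fixed $l$, the sum of these quantities over $k \geq l$ is at most $2^{1-l}(l+1)D^2$. By
Minkowski's inequality, the functions $W_k := \sum_{l=0}^{k} W_{k,l}$ therefore satisfy
\begin{equation}\label{W}
\Big( \sum_{k \geq 0} \int_{\Omega} W_k^2 \, d\PP \Big)^{1/2}
\leq D \sum_{l \geq 0} \sqrt{2^{1-l}(l+1)}.
\end{equation}

We now use the Rademacher--Menshov argument. Each interval $[m_i,n_i]$ as in (b) is a union of
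nonoverlapping dyadic subintervals of $[2^k,2^{k+1}]$, at most two of each length, and no
subinterval is used for two different values of $i$. The triangle inequality in $X$ and
Minkowski's inequality in the index $i$ thus give
$$\Big( \sum_i d(B_{m_i},B_{n_i})^2 \Big)^{1/2} \leq \sqrt{2} \, W_k.$$
In particular, $d(B_{2^k},B_n) \leq \sqrt{2}\, W_k$ for $2^k \leq n \leq 2^{k+1}$. Hence
$\rho_k := \sqrt{2}\, W_k + d(B_{2^k},A_{2^k})$ satisfies (a) and (b), and the required bound
follows from (\ref{W}) and Lemma \ref{long}. $\hfill\square$


\section{The pointwise ergodic theorem}
\label{pointwise}

\hspace{0.5cm} We keep the notation of \S \ref{averages}, and we now assume that $T$ is also
nonexpansive for $d_{\infty}$. The heart of the proof is the following

\begin{prop}\label{friction}
{\em For every $t>0$ and every $N \geq 1$, there are maps $v_1,\ldots,v_N$ in $L^2(\PP,X)$
such that}
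$$d_{\infty}(v_n,A_n) \leq t \quad \mbox{{\em for all} } n \leq N, \qquad
\sum_{n=1}^{N-1} d_1(v_n,v_{n+1}) \leq \frac{D^2}{2t}.$$
\end{prop}

Let us first see how the Main Theorem follows from this. Apply the proposition with $t/4$ in
place of $t$. If $m < n \leq N$ and $d(A_m(\omega),A_n(\omega)) > t$, then
$d(v_m(\omega),v_n(\omega)) > t/2$. The number of $t$-jumps of $A_1(\omega),\ldots,A_N(\omega)$
is hence at most $\frac{2}{t} \sum_{n<N} d(v_n(\omega),v_{n+1}(\omega))$. Integrating and letting
$N$ tend to infinity, we get
\begin{equation}\label{jumps-abel}
\int_{\Omega} N_t(A_n) \, d\PP \leq \frac{4D^2}{t^2}.
\end{equation}

Next, fix $\omega$ and consider a family of $t$-jumps $(m_i,n_i)$ of the sequence $B_n(\omega)$.
Define $j_i$ and $k_i$ by $2^{j_i} \leq m_i < 2^{j_i+1}$ and $2^{k_i} \leq n_i < 2^{k_i+1}$. By
Proposition \ref{square}(b), there are at most $t^{-2} \sum_k \rho_k^2$ indices $i$ with
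$j_i = k_i$. For each of the remaining indices, part (a) shows that one of the three numbers
$$\rho_{j_i}, \qquad d \big( A_{2^{j_i}}, A_{2^{k_i}} \big), \qquad \rho_{k_i}$$
exceeds $t/3$. The corresponding intervals $[j_i,k_i]$ are nondegenerate and do not overlap,
so that each integer is an endpoint of at most two of them. Therefore,
$$N_t(B_n) \leq N_{t/3}(A_n) + \frac{19}{t^2} \sum_{k \geq 0} \rho_k^2.$$
Together with (\ref{jumps-abel}) and Proposition \ref{square}, this proves (\ref{jumps}). In
particular, almost everywhere both sequences have finitely many $t$-jumps for every rational
$t>0$, so they converge. We know that $A_n$ tends to $\varphi^*$ in $L^2(\PP,X)$, and by
Proposition \ref{square}(a) so does $B_n$. This identifies the pointwise limits and proves the
Main Theorem.

\vspace{0.35cm}

\noindent{\em Proof of Proposition \ref{friction}.} For $w \in X$ and $\varepsilon > 0$, let
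$\pi_{w,\varepsilon} \colon X \to X$ be the map that moves a point $y$ along $[y,w]$ by the
distance $\min \{\varepsilon, d(y,w)\}$. It is 1-Lipschitz. Indeed, the comparison triangle for
$w,y,y'$ reduces this claim to the Euclidean plane with $w=0$. There, the map is the identity
minus the projection to the closed ball of radius $\varepsilon$, which is 1-Lipschitz. Notice
also that $\pi_{w,\varepsilon}(y)$ depends continuously on $(w,y)$.

We construct the maps $v_n$ backwards, starting with $v_N := A_N$. Assume that $v_{n+1}$ has
been defined, write $\lambda := 1/n$, and define a self-map $\Psi$ of $L^2(\PP,X)$ by
$$\Psi(f)(\omega) := \pi_{v_{n+1}(\omega),\,\lambda t} \big( \Phi_{\lambda}(f)(\omega) \big).$$
By (\ref{convex}), $\Psi$ is $(1-\lambda)$-Lipschitz for $d_2$. We let $v_n$ be its fixed point.

If $d_{\infty}(f,A_n) \leq t$, then by (\ref{convex}) and the nonexpansiveness of $T$ for
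$d_{\infty}$,
$$d_{\infty} \big( \Psi(f), A_n \big) \leq
\lambda t + d_{\infty} \big( \Phi_{\lambda}(f), \Phi_{\lambda}(A_n) \big)
\leq \lambda t + (1-\lambda) t = t.$$
The set of such maps $f$ is nonempty and closed for $d_2$, hence it contains $v_n$. This is the
first assertion.

For the second one, set $y_n := \Phi_{1/n}(v_n)$. For every $n \leq N$ we have
$d(y_n,v_n) \leq t/n$ almost everywhere (for $n=N$ this distance is zero). Fix $n<N$, and write
$\lambda := 1/n$ and $\mu := 1/(n+1)$. At the points of $\Omega$ where $v_n \neq v_{n+1}$, the
point $v_n$ lies on $[y_n,v_{n+1}]$ at distance exactly $\lambda t$ from $y_n$. Consequently, at
these points,
$$d(y_n,y_{n+1}) \geq d(y_n,v_{n+1}) - \mu t = d(v_n,v_{n+1}) + (\lambda-\mu)\, t.$$
Squaring, we obtain
$$d(y_n,y_{n+1})^2 \geq d(v_n,v_{n+1})^2 + 2t\,(\lambda-\mu)\, d(v_n,v_{n+1}),$$
and this also holds, trivially, where $v_n = v_{n+1}$. On the other hand, (\ref{star}) gives
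$$d_2(y_n,y_{n+1})^2 \leq d_2(v_n,v_{n+1})^2 +
(\lambda-\mu) \big( E_{\mu}(v_{n+1}) - E_{\lambda}(v_n) \big).$$
Integrating the former inequality and comparing it with the latter, we conclude that
$$2t \, d_1(v_n,v_{n+1}) \leq E_{1/(n+1)}(v_{n+1}) - E_{1/n}(v_n).$$
The sum of the right-hand sides over $n<N$ is $E_{1/N}(A_N) = e_N \leq D^2$. $\hfill\square$

\vspace{0.2cm}

\begin{rem}\label{linear}
Nonexpansiveness for $d_{\infty}$ was used only to bound $d_{\infty}(v_n,A_n)$. If $X$ is a
Hilbert space and $T$ is linear, then
$$v_n - A_n = \sum_{j \geq 0} \Big( 1-\frac{1}{n} \Big)^j\, T^j (v_n - y_n),$$
so that $d_{\infty}(v_n,A_n) \leq t \sup_j \|T^j\|_{\infty}$. Thus the pointwise ergodic theorem
holds in $L^2$ for every linear contraction of $L^2$ that is power bounded on $L^{\infty}$.
\end{rem}

\begin{rem}\label{hypotheses}
Some hypothesis beyond nonexpansiveness for $d_2$ is needed, since pointwise convergence fails
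for certain unitary operators \cite{gaposhkin}. Also, CAT(0)-spaces cannot be replaced by
Busemann spaces, even if $\Omega$ is a point. Indeed, $\ell^1(\mathbb{Z})$ with the norm
$\|\cdot\|_1 + \|\cdot\|_2$ is strictly convex, hence a Busemann space. The shift is an
isometry of it that fixes $0$, yet the averages of a basis vector do not converge.
\end{rem}


\section{The $L^1$ case}
\label{L1}

\hspace{0.5cm} We begin with a standard interpolation argument, which we include for
completeness.

\begin{lem}\label{interpolation}
{\em If a self-map $T$ of $L^1(\PP,X)$ is nonexpansive for $d_1$ and $d_{\infty}$, then it is
nonexpansive for $d_2$.}
\end{lem}

\begin{proof} Given $f,g$ and $t>0$, let $f_t(\omega) := \pi_{g(\omega),t}(f(\omega))$. Then
$d_{\infty}(Tf,Tf_t) \leq t$, and therefore
$$\int_{\Omega} \big( d(Tf,Tg) - t \big)^+ d\PP \leq d_1(Tf_t,Tg) \leq d_1(f_t,g)
= \int_{\Omega} \big( d(f,g) - t \big)^+ d\PP.$$
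Now integrate in $t$, using that $r^2 = 2\int_0^{\infty} (r-t)^+ dt$ for $r \geq 0$.
\end{proof}

\vspace{0.1cm}

\noindent{\em Proof of part {\rm (i)} of the $L^1$ Theorem.} Here we follow the scheme of
\cite{austin,navas}. Let $\zeta$ be a fixed point of $T$. Being dominated, $T$ is nonexpansive
for $d_1$ and $d_{\infty}$. By Lemma \ref{interpolation}, the Main Theorem applies to the space of
maps at finite $d_2$-distance from $\zeta$. In particular, it applies to the truncations
$\varphi_R(\omega) := \pi_{\varphi(\omega),R}(\zeta(\omega))$ of $\varphi$. As $R$ tends to
infinity, the function $h_R := d(\varphi,\varphi_R)$ tends to zero in $L^1$.

By domination and the convexity of the distance,
\begin{eqnarray*}
d(B_n\varphi,B_n\varphi_R) &\leq& \frac{1}{n}\, h_R + \Big( 1-\frac{1}{n} \Big)\,
Q \big( d(B_{n-1}\varphi,B_{n-1}\varphi_R) \big),\\
d(A_n\varphi,A_n\varphi_R) &\leq& \frac{1}{n}\, h_R + \Big( 1-\frac{1}{n} \Big)\,
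Q \big( d(A_{n}\varphi,A_{n}\varphi_R) \big).
\end{eqnarray*}
Iterating, we see that these two distances are bounded, respectively, by the Birkhoff and the
Abel average of $h_R$ under the linear operator $Q$. Hence their integrals are at most
$\|h_R\|_1$. Moreover, since Abel averages are convex combinations of Birkhoff averages, both
distances are bounded by
$$h_R^* := \sup_{n \geq 1} \frac{1}{n} \sum_{j=0}^{n-1} Q^j h_R.$$
The maximal inequality of Hopf, Dunford and Schwartz (see \cite[Chapter 1]{krengel}) states
that $\PP [\, h_R^* > t \,] \leq \|h_R\|_1 / t$ for all $t>0$.

Consider the sequence $A_1\varphi, B_1\varphi, A_2\varphi, B_2\varphi, \ldots$ The analogous
sequence for $\varphi_R$ converges almost everywhere. Thus ours has asymptotic oscillation at
most $2t$ outside a set of measure $\|h_R\|_1/t$. Letting $R$ tend to infinity and then $t$ to
zero, we conclude that it converges almost everywhere. Similarly, it stays within
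$d_1$-distance $\|h_R\|_1$ of a sequence that converges in $L^1(\PP,X)$ to a fixed point. So it
converges in $L^1(\PP,X)$, and its limit is fixed because the set of fixed points is closed.
$\hfill\square$

\vspace{0.45cm}

\noindent{\bf An application: cocycles and barycenters.} Let $\sigma$ be a measure-preserving
map of $\Omega$, and let $\alpha(\omega) \colon X \to X$ be 1-Lipschitz maps such that
$\alpha(\omega)x$ is jointly measurable in $(\omega,x)$. Assume that there is an invariant
section in $L^1(\PP,X)$, that is, a map $\zeta$ with $\alpha(\omega)\zeta(\sigma\omega) =
\zeta(\omega)$. The operator $Tf(\omega) := \alpha(\omega) f(\sigma\omega)$ is dominated by
$Qh := h \circ \sigma$. Therefore, for every $\varphi \in L^1(\PP,X)$, the maps
$$B_n(\omega) = \frac{1}{n}\, \varphi(\omega) \oplus
\Big( 1-\frac{1}{n} \Big)\, \alpha(\omega) B_{n-1}(\sigma\omega)$$
converge almost everywhere and in $L^1(\PP,X)$ to an invariant section. If the cocycle is
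trivial, $\sigma$ is ergodic and $\varphi$ is square integrable, then the limit is the constant
nearest to $\varphi$, namely the Cartan barycenter of its distribution.

More generally, take finitely many pairs $(\sigma_i,\alpha_i)$ as above with a common invariant
section. For instance, they may come from the generators of a group and a cocycle over one of
its actions. Let $bar^{\star}$ be the barycenter map of \cite{navas}, and set
$$Tf(\omega) := bar^{\star} \Big( \frac{1}{m} \sum_{i=1}^{m}
\delta_{\alpha_i(\omega) f(\sigma_i \omega)} \Big).$$
Since $bar^{\star}$ is 1-Lipschitz for the 1-Wasserstein metric, $T$ is dominated by
$Qh := \frac{1}{m} \sum_i h \circ \sigma_i$, and the $L^1$ Theorem applies again. The same is
true for the Cartan barycenter, which has this Lipschitz property too \cite{sturm}.

\vspace{0.45cm}

It remains to show that domination cannot be dispensed with. The idea is that the averages at
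an atom of mass $\sim M^{-2}$ decrease from $M$ to $0$, and that each unit of this decrease can
be used to lift a new set of measure $\sim M^{-1}$.

\vspace{0.3cm}

\noindent{\em Proof of part {\rm (ii)} of the $L^1$ Theorem.} Fix a large integer $i_0$, and for
$i \geq i_0$ set $M_i := 2^i$. The space $\Omega$ consists of atoms $\omega_i$ of mass
$\kappa_i := e^6/M_i^2$, together with an interval $I$ that carries the remaining mass as
Lebesgue measure. For each $i$, cut $I$ into $M_i/2$ equal intervals $I_{i,k}$, where
$1 \leq k \leq M_i/2$. Let
$$\delta_i(x) := \frac{e^{12x}-1}{M_i \, e^{12 M_i}} \qquad \mbox{for } 0 \leq x \leq M_i,$$
and extend $\delta_i$ continuously to $\mathbb{R}$ by constants. Then $\delta_i$ is
nondecreasing, 1-Lipschitz and at most $1/M_i$. Set also
$$\varepsilon_{i,k} := \frac{2\,\delta_i(k)}{M_i} \in (0,1), \qquad
\theta_k(x) := \Big( \frac{1}{2} - |x-k| \Big)^+.$$
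We define $T$ by
$$Tf(\omega_i) := f(\omega_i) - \delta_i \big( f(\omega_i) \big),$$
$$Tf(\omega) := f(\omega) + \sup_{(i,k) \,:\, \omega \in I_{i,k}}
\varepsilon_{i,k} \Big( \theta_k \big( f(\omega_i) \big) - f(\omega) \Big)^+
\qquad \mbox{for } \omega \in I.$$
Clearly $T0 = 0$. On $I$, the value $Tf(\omega)$ is the supremum of $f(\omega)$ and the numbers
$(1-\varepsilon_{i,k}) f(\omega) + \varepsilon_{i,k}\, \theta_k(f(\omega_i))$. This shows that $T$
is nonexpansive for $d_{\infty}$. It also shows that, writing $x_i := f(\omega_i)$ and
$x_i' := g(\omega_i)$,
$$\int_I |Tf - Tg| \, d\PP \leq \int_I |f-g| \, d\PP +
\sum_{i,k} \PP(I_{i,k})\, \varepsilon_{i,k}\, \big| \theta_k(x_i) - \theta_k(x_i') \big|.$$
The functions $\theta_k$ are 1-Lipschitz, and their supports $[k-\frac12,k+\frac12]$ do not
overlap. On the support of $\theta_k$,
$$\kappa_i \, \delta_i' \geq \frac{12\, \delta_i(k)}{M_i^2} \geq \PP(I_{i,k})\, \varepsilon_{i,k}.$$
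Hence the last sum is at most $\sum_i \kappa_i\, |\delta_i(x_i) - \delta_i(x_i')|$. This is exactly
what is gained on the atoms, since
$$|Tf(\omega_i) - Tg(\omega_i)| = |x_i - x_i'| - |\delta_i(x_i) - \delta_i(x_i')|.$$
Thus $T$ is nonexpansive for $d_1$.

Let $\varphi(\omega_i) := M_i$ and $\varphi := 0$ on $I$. Then
$\int |\varphi|^p \, d\PP = e^6 \sum_i M_i^{p-2}$ is finite for all $p<2$. We claim that almost
everywhere on $I$,
\begin{equation}\label{limsup}
\limsup_{n \to \infty} A_n\varphi \geq \frac{1}{16}, \qquad
\limsup_{n \to \infty} B_n\varphi \geq \frac{1}{16}.
\end{equation}
This will finish the proof. Indeed, both averages have $L^1$ norm at most $\|\varphi\|_1$. By
Fatou's lemma and (\ref{limsup}), the subset of $I$ on which either of them converges has measure
at most $32 \|\varphi\|_1$, which is smaller than $\PP(I)$ for large $i_0$.

To prove the claim, fix $i$ and $k$, and write $M$, $\delta$, $\varepsilon$ for $M_i$, $\delta_i$,
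$\varepsilon_{i,k}$. For real $s \geq 1$, let $a(s) \in (0,M]$ be the solution of
$$x + (s-1)\,\delta(x) = M.$$
The function $a$ is decreasing, and $A_n\varphi(\omega_i) = a(n)$. Now $(s-1)\delta(a(s)) = M - a(s)$
is increasing, and $\log \delta$ has slope at least $12$ on $(0,M]$. Therefore,
\begin{equation}\label{slow}
0 \leq a(s) - a(s') \leq \frac{1}{12} \log \frac{s'-1}{s-1} \qquad \mbox{for } 1 < s \leq s'.
\end{equation}
This gives $j\,(a(j) - a(j+1)) \leq 1/6$ for $j \geq 2$. The same holds for $j=1$, because
$a(1) - a(2) = \delta(a(2)) \leq 1/M$. Applying (\ref{tracking}) to the 1-Lipschitz map
$x \mapsto x - \delta(x)$ of the real line, we obtain
$$\big| B_n\varphi(\omega_i) - a(n) \big| \leq \frac{1}{6} \qquad \mbox{for all } n \geq 1.$$

Let $s := 1 + (M-k)/\delta(k)$, so that $a(s) = k$ and $s \geq M^2/2$, and let $m := \lceil s \rceil$.
Notice that $(m-1)\,\varepsilon \geq 2(M-k)/M \geq 1$. For $m \leq n \leq 2m$, inequality
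(\ref{slow}) shows that $|a(n) - k| \leq 1/12$. Hence, for these values of $n$, the function
$\theta_k$ is at least $1/4$ at both $A_n\varphi(\omega_i)$ and $B_n\varphi(\omega_i)$.

Now take $\omega \in I_{i,k}$. The number $y := A_m\varphi(\omega)$ satisfies
$$m y \geq (m-1) \Big( (1-\varepsilon)\, y + \frac{\varepsilon}{4} \Big),$$
which implies $y \geq 1/8$. The numbers $Y_n := n B_n\varphi(\omega)$ are nonnegative, because
$Tf \geq f$ on $I$. For $m < n \leq 2m$ they satisfy
$Y_n \geq (1-\varepsilon) Y_{n-1} + m\varepsilon/4$. Therefore,
$$Y_{2m} \geq \frac{m}{4} \big( 1 - (1-\varepsilon)^m \big) \geq \frac{m}{8},$$
that is, $B_{2m}\varphi(\omega) \geq 1/16$. For every $i$, each point of $I$ belongs to some
$I_{i,k}$, and the corresponding $m$ is at least $M_i^2/2$. This proves (\ref{limsup}).
$\hfill\square$


\end{document}
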